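\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\tX}{\tilde{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf The irregularity of surfaces\\ with ordinary multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A surface in $\PP^3$ whose singularities are ordinary triple points and nodes
has irregularity at most $11$, whatever its degree. More generally, on a
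hypersurface in $\PP^n$, $n\geq3$, with ordinary points of multiplicity at
most $m$, the adjoint conditions are independent up to a defect which is
bounded in terms of $m$ and $n$ alone. We also give sharp lower bounds for the
number of singular points on an irregular surface.
\end{abstract}

\section*{Introduction}

Each ordinary triple point of a complex surface of degree $d$ in $\PP^3$
imposes one condition on the adjoint surfaces of degree $d-4$. These conditions
need not be independent, and the number of relations between them is the
irregularity $q$ of the resolution. The Betti and Hodge numbers of the
resolution are determined by $d$, the number $\nu$ of triple points, and $q$.
So all that they retain of the position of the points is the single number $q$.

Endra\ss, Persson and Stevens \cite{eps} classified the surfaces with triple
points up to degree six. There are two irregular families besides the cubic
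cones, both with $q=1$: the quintics with five triple points, which go back to
Gallarati \cite{gallarati}, and certain sextics with eight. They also looked
for a sextic with eleven triple points and $q=2$, and showed that there is
none. In higher degree no classification is in sight. The number of triple
points can be of order $d^3$, and the obvious bound for $q$, the genus of a
plane section, is of order $d^2$.

We show that the irregularity does not grow with the degree at all:
\[
   q\leq 11
\]
for every surface with only ordinary triple points and nodes (theorem
\ref{theorem:triple}). The same phenomenon occurs for every multiplicity and in
every dimension. If a hypersurface in $\PP^n$, $n\geq 3$, has only ordinary
singular points, of maximal multiplicity $m\geq n$, then the number of
relations between its adjoint conditions is less than
\[
   \frac{m^n(m-2)^{n-2}}{(n-1)!}
\]
(theorem \ref{theorem:main}). For surfaces this says that
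$q<\frac12m^3(m-2)$.

In the other direction, an irregular surface must have very many singular
points. We prove that $\sum m_p^3\geq d^3$, where the $m_p$ are the
multiplicities, and that in the case of triple points
\[
   \nu\geq\frac{2}{27}\cdot\frac{q}{q+1}\,d^3
\]
(theorem \ref{theorem:lower}). For $(d,q)=(5,1)$, $(6,1)$ and $(6,2)$ this
gives exactly the numbers $5$, $8$ and $11$ met above. Equality holds in
infinitely many degrees, both for $q=1$ and for $q=2$. It follows that the
Albanese variety of a surface with triple points is isogenous to a power of one
elliptic curve, and that $q\leq3$ unless this curve has complex multiplication.
We do not determine the largest possible irregularity, which lies between $2$
and $11$, and we do not improve the known upper bounds for $\nu$.

The link between irregularity and special position is classical for cyclic
multiple planes \cite{zariski}. For branch curves with nodes and cusps,
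Cogolludo-Agust\'in and Libgober \cite{cl} and Kloosterman \cite{kloosterman}
bounded the superabundance linearly in the degree. The closest precedent for
our bound is the theorem of Papadima and Suciu \cite{ps} on line arrangements
with only double and triple points: the factor $t^2+t+1$ occurs at most twice
in the Alexander polynomial, however many lines there are. Their proof rests on
the combinatorics of nets. Lower bounds for the singularities of a hypersurface
with defect are due, among others, to Cheltsov \cite{cheltsov} for nodal
threefolds and to Lindner \cite{lindner} in terms of the Tjurina number.

The idea of the proof is easily told for triple points. We take combinations
$\sum u_i\omega_i$ of the holomorphic $1$-forms, with polynomial coefficients
of degree less than $d/3$, and restrict them to the exceptional curves. If all
restrictions are zero, a vanishing theorem of Esnault and Viehweg \cite{ev}
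shows that the combination extends to $\PP^3$. As the $\omega_i$ are closed,
this forces the combinations $\sum(\partial u_i/\partial x_k)\omega_i$ to
restrict to zero as well. After enough differentiations the coefficients are
constant, and then they must vanish. So a space of dimension at least
$qd^3/162$ embeds in $\CC^\nu$, while $\nu<2d^3/27$. Hodge theory was used in
a related way by Dimca and Saito \cite{ds} to exclude Jacobian syzygies of low
degree. The descent by differentiation is in the spirit of Ein, K\"uchle and
Lazarsfeld \cite{ekl}, and was suggested by the linearity theorem of Green and
Lazarsfeld \cite{gl}. The lower bounds come from the Hodge index theorem,
combined with the averaging that underlies Welch's inequality \cite{welch}.

We begin with two series of irregular surfaces. The second section fixes the
notation and recalls the bounds for the number of singular points. The third
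contains the proof of the main theorem. In the fourth we study irregular
surfaces and summarise what we obtain for triple points (theorem
\ref{theorem:summary}). The last section is about singularities which are not
ordinary.

\section{Examples}\label{section:examples}

A singular point $p$ of a hypersurface is {\em ordinary} if its projectivised
tangent cone $E_p$ is smooth. One blow-up resolves such a point, with
exceptional divisor $E_p$. By the irregularity of a singular surface we always
mean that of a resolution.

Both series are obtained by substituting general forms in four variables into a
fixed polynomial. We use the following consequence of Bertini's theorem. If
finitely many smooth locally closed subvarieties of $\CC^r$ are given, then $r$
general forms of prescribed positive degrees define a map
$\CC^4\setminus\{0\}\to\CC^r$ which is transverse to all of them. Indeed, the
evaluation map is a submersion when the forms are allowed to vary.

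\medskip
{\bf Pull-backs of cones:}
let $F$ define a smooth plane curve of degree $m\geq3$, and let $a$, $b$, $c$
be general forms of degree $e$. The surface
\[
   F(a,b,c)=0
\]
has degree $d=me$. Its singularities are the $e^3$ points $a=b=c=0$, and they
are ordinary of multiplicity $m$. It is mapped onto the plane curve by
$(a:b:c)$, so $q\geq\binom{m-1}2$. In particular any bound for $q$ has to
depend on $m$. For $m=3$ and $e=2$ these are the irregular sextics of
\cite{eps}.

\medskip
{\bf Surfaces with two elliptic pencils:}
the nine lines of the dual Hesse arrangement
\[
   G=(a^3-b^3)(b^3-c^3)(c^3-a^3)=0
\]
meet by threes in twelve points, and nowhere else. It is well known that they
attain the bound of \cite{ps}. The hypersurface $G+g^3=0$ in the space $\CC^4$
with coordinates $a,b,c,g$ is singular along twelve lines, and outside the
origin it has transversally an ordinary triple point along each of them. Now
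substitute general forms of degree $e$ for $a$, $b$, $c$ and of degree $3e$ for
$g$. We get a surface of degree $d=9e$, whose only singularities are
\[
   \nu=12\cdot 3e^3=\frac4{81}\,d^3
\]
ordinary triple points.

We claim that $q\geq2$. Let $A_0,A_1,A_2$ be the three displayed factors of
$G$, let $\zeta$ be a primitive cube root of unity, and put
$B_k=(a-\zeta^kb)(b-\zeta^kc)(c-\zeta^ka)$. Then
\[
   G=A_0A_1A_2=B_0B_1B_2,\qquad A_0+A_1+A_2=B_0+B_1+B_2=0 .
\]
So both $\varphi=(A_0:A_1:g)$ and $\psi=(B_0:B_1:g)$ map the resolution to the
elliptic curve $z^3=xy(x+y)$. At a triple point $p$ with $(a:b:c)=(1:1:1)$ the
forms $A_0$, $A_1$, $g$ give local coordinates, and $B_1\neq0$. Hence $\varphi$
is an isomorphism on $E_p$ and $\psi$ is constant on it. Over $(1:0:0)$ the two
maps exchange roles. The pull-backs of the holomorphic $1$-form under $\varphi$
and $\psi$ are therefore linearly independent.

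\medskip
We shall see in corollary \ref{corollary:examples} that in both series there
are no further $1$-forms.

\section{Invariants}\label{section:invariants}

Let $X\subset\PP^n$, $n\geq3$, be a hypersurface of degree $d$ whose singular
locus $\sS$ is a nonempty finite set of ordinary points. Let $m_p$ be the
multiplicity of $p\in\sS$ and put $m=\max m_p$. Let $Y$ be the blow-up of
$\PP^n$ in $\sS$, with exceptional divisor $D=\sum D_p$, and let $H$ be the
pull-back of a hyperplane. The strict transform
\[
   \tX\sim dH-\sum m_pD_p
\]
is smooth and connected, and it meets $D_p$ transversally in $E_p$. We put
$E=\sum E_p$.

\medskip
{\bf The adjoint conditions:}
we have $K_Y+\tX\sim(d-n-1)H-\sum(m_p-n+1)D_p$. So the adjoint hypersurfaces
are those of degree $d-n-1$ with multiplicity at least $m_p-n+1$ at each $p$,
which amounts to $\binom{m_p}n$ linear conditions. The number of independent
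relations between all these conditions is $\alpha=h^1(Y,K_Y+\tX)$, and
\[
   p_g(\tX)=\binom{d-1}n-\sum_{p}\binom{m_p}n+\alpha .
\]
Since $H^1(Y,K_Y)=H^2(Y,K_Y)=0$, we have $\alpha=h^1(\tX,K_{\tX})$. By Serre
duality and Hodge symmetry
\[
   \alpha=\dim W,\qquad\text{where}\quad W=H^0(\tX,\Omega^{n-2}_{\tX}).
\]
For surfaces $\alpha$ is the irregularity $q$.

Let $S_k$ be the space of forms of degree $k$ in $n$ variables, which is zero
for $k<0$. As $E_p$ is a smooth hypersurface of degree $m_p$ in $\PP^{n-1}$,
restriction of differential forms gives a linear map
\[
   \rho_p\colon W\longrightarrow H^0(E_p,K_{E_p})\cong S_{m_p-n}.
\]

\medskip
{\bf The polar bound:}
the first polars of $X$ have base locus $\sS$, and multiplicity at least
$m_p-1$ at $p$. Thus $n-1$ general polars meet $X$ in a finite set, and
B\'ezout's theorem gives
\begin{equation}\label{eq:polar}
   \sum_p m_p(m_p-1)^{n-1}\leq d(d-1)^{n-1}.
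\end{equation}

\medskip
{\bf The Miyaoka bound:}
let $X$ be a surface of degree $d\geq4$ with $\nu$ ordinary triple points,
$\delta$ nodes and no other singularities. For a log canonical surface on which
a multiple of $K_X$ is effective one has $K_X^2\leq3e_{\rm orb}(X)$; see
\cite{miyaoka,wahl} and \cite[thm.~0.1]{langer}. In the orbifold Euler number a
node has weight $\frac12$ and a triple point has weight $0$, so
$e_{\rm orb}(X)=d(d^2-4d+6)-9\nu-\frac32\delta$. With $K_X^2=d(d-4)^2$ one
obtains, as in \cite{eps},
\begin{equation}\label{eq:miyaoka}
   \nu\leq\frac2{27}\,d(d-1)^2<\frac2{27}\,d^3 .
\end{equation}

\section{Bounds for the irregularity}\label{section:bounds}

\subsection{Extending forms}

We need the following case of the vanishing theorem of Esnault and Viehweg
\cite[thm.~6.2]{ev}. Let $\Delta=\sum\Delta_i$ be a simple normal crossing
divisor with affine complement on a smooth projective variety $Y$ of dimension
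$n$. Let $\sM$ be a line bundle with $\sM^N\cong\cO_Y(\sum k_i\Delta_i)$, where
$0<k_i<N$ for all $i$. Then
\begin{equation}\label{eq:ev}
   H^b\bigl(Y,\Omega^a_Y(\log\Delta)\otimes\sM^{-1}\bigr)=0
   \qquad\text{for } a+b\neq n .
\end{equation}

\begin{lemma}\label{lemma:extend}
Let $j$ be an integer with $0<j<d/m$. A section of $\Omega^{n-2}_{\tX}(jH)$
which restricts to the zero form on every $E_p$ is the pull-back of a section
of $\Omega^{n-2}_{\PP^n}(j)$.
\end{lemma}

\begin{proof}
The divisor $\Delta=\tX+D$ has simple normal crossings, and its complement
$\PP^n\setminus X$ is affine. For $\sM=\cO_Y(\Delta-jH)$ we have
\[
   \sM^d\cong\cO_Y\Bigl((d-j)\tX+\sum_p(d-jm_p)D_p\Bigr),
\]
and all coefficients lie strictly between $0$ and $d$. By \eqref{eq:ev},
\begin{equation}\label{eq:h1}
   H^1\bigl(Y,\Omega^{n-2}_Y(\log\Delta)(jH-\Delta)\bigr)=0 .
\end{equation}
Restriction of forms gives the exact sequences \cite[2.3]{ev}
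\begin{gather*}
   0\to\Omega^{n-2}_{\tX}(\log E)(-E)\to\Omega^{n-2}_{\tX}
    \to\Omega^{n-2}_E\to0,\\
   0\to\Omega^{n-2}_Y(\log\Delta)(-\tX)\to\Omega^{n-2}_Y(\log D)
    \to\Omega^{n-2}_{\tX}(\log E)\to0 .
\end{gather*}
By the first one, the given section lies in $\Omega^{n-2}_{\tX}(\log E)(jH-E)$.
We twist the second one by $jH-D$. By \eqref{eq:h1} the section lifts to a
global section of $\Omega^{n-2}_Y(\log D)(jH-D)$. This gives a section of
$\Omega^{n-2}_{\PP^n}(j)$ on $\PP^n\setminus\sS$, which extends across the
finite set $\sS$.
\end{proof}

The case $j=1$ gives a fact which is well known for surfaces.

\begin{corollary}\label{corollary:injective}
If $\omega\in W$ and $\rho_p(\omega)=0$ for all $p\in\sS$, then $\omega=0$.
\end{corollary}

\begin{proof}
If $d=m$, then $X$ is a cone, $\tX$ is a $\PP^1$-bundle over the exceptional
divisor of the vertex, and the statement is clear. If $d>m$, then the product
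of $\omega$ with a linear form comes from
$H^0(\PP^n,\Omega^{n-2}_{\PP^n}(1))$. This space is zero, as $n-2\geq1$.
\end{proof}

{}From now on $j=\lceil d/m\rceil-1$ is the largest integer less than $d/m$. We
fix an affine chart $\CC^n\subset\PP^n$ which contains $\sS$. Let $V$ be the
space of polynomial maps $u\colon\CC^n\to W$ of degree at most $j$. It is
stable under partial differentiation, and
\[
   \dim V=\alpha\binom{j+n}n .
\]
For $u\in V$ and $p\in\sS$ we put
\[
   u_p(x,y)=\rho_p\bigl(u(p+x)\bigr)(y).
\]
Here $y=(y_1,\dots,y_n)$ are the homogeneous coordinates on $D_p$ which
correspond to the affine coordinates $x=(x_1,\dots,x_n)$ centred at $p$. Thus
$u_p$ is a polynomial in $x$ and a form of degree $m_p-n$ in $y$. Passing from
$u$ to $u_p$ commutes with the derivations $\partial/\partial x_k$.

The next statement is the heart of the matter: conditions on the values of $u$
imply conditions on its derivatives.

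\begin{proposition}\label{proposition:derivative}
Let $u\in V$ and suppose that $u_p(0,y)=0$ for all $p\in\sS$. Then
\[
   \sum_{k=1}^n y_k\,\frac{\partial u_p}{\partial x_k}(0,y)=0
   \qquad\text{for all } p\in\sS .
\]
\end{proposition}

\begin{proof}
For $j=0$ there is nothing to prove, so let $j>0$. Choose a basis
$\omega_1,\dots,\omega_\alpha$ of $W$ and let $u_1,\dots,u_\alpha$ be the
components of $u$. The form $\sigma=\sum u_i\omega_i$ on $\tX$ has a pole of
order at most $j$ at infinity, so it is a section of
$\Omega^{n-2}_{\tX}(jH)$. Its restriction to $E_p$ is $u_p(0,y)=0$. By lemma
\ref{lemma:extend} it is the pull-back of a regular $(n-2)$-form $\kappa$ on
$\CC^n$. Holomorphic forms on $\tX$ are closed, so over $\CC^n$ we have on
$\tX$ the identity
\begin{equation}\label{eq:closed}
   \sum_i du_i\wedge\omega_i=d\kappa .
\end{equation}

We evaluate both sides at a point of $E_p$ where, say, $y_1\neq0$. Near this
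point $t=x_1$ is an equation of $E_p$ in $\tX$, and $x_k=t\xi_k$ with
$\xi_k=y_k/y_1$. At the point itself $dx_k=\xi_k\,dt$. So all the $dx_k$ are
proportional, and the pull-back of $d\kappa$, a form of degree $n-1\geq2$,
vanishes there. The left hand side of \eqref{eq:closed} has the value
\[
   dt\wedge\sum_k\xi_k\,\omega^{(k)},\qquad\text{where}\quad
   \omega^{(k)}=\frac{\partial u}{\partial x_k}(p)\in W .
\]
Its vanishing means that $\sum\xi_k\omega^{(k)}$ restricts to zero on the
tangent space of $E_p$. Hence the form $\sum y_k\rho_p(\omega^{(k)})$ vanishes
on $E_p$. Its degree $m_p-n+1$ is less than the degree of $E_p$, so it is
identically zero.
\end{proof}

\subsection{Triple points}

\begin{theorem}\label{theorem:triple}
Let $X\subset\PP^3$ be a surface of degree $d$ with $\nu$ ordinary triple
points, any number of nodes and no other singularities. Then
\[
   q\,\binom{\lceil d/3\rceil+2}{3}\leq\nu
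   \qquad\text{and}\qquad q\leq11 .
\]
\end{theorem}

\begin{proof}
Without triple points there are no adjoint conditions and $q=0$. So let $m=3$.
At a node $u_p$ is zero, and at a triple point it does not depend on $y$.
Consider the linear map
\[
   V\longrightarrow\CC^\nu,\qquad u\longmapsto\bigl(u_p(0)\bigr)_p .
\]
If $u$ is in the kernel, then proposition \ref{proposition:derivative} says
that $\frac{\partial u_p}{\partial x_k}(0)=0$ for all $k$ and $p$. Thus the
kernel is stable under differentiation. If it were not zero, it would contain a
nonzero constant map, contrary to corollary \ref{corollary:injective}. So
$\dim V\leq\nu$, which is the first inequality.

For $d=3$ it gives $q\leq1$. For $d\geq4$ we note that the binomial coefficient
exceeds $\frac16(d/3)^3$. Together with \eqref{eq:miyaoka} this gives
$qd^3/162<2d^3/27$, that is $q<12$.
\end{proof}

\subsection{Higher multiplicity}

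If $m_p>n$, proposition \ref{proposition:derivative} no longer makes the
individual derivatives vanish. But it restricts the higher derivatives more and
more, and from a certain order on nothing is left. To see this we view
$S_s\otimes S_l$ as the space of forms of degree $s$ in $x$ and $l$ in $y$, and
use the polarisation operator
\[
   T=\sum_k y_k\frac{\partial}{\partial x_k}\colon\;
   S_s\otimes S_l\longrightarrow S_{s-1}\otimes S_{l+1}.
\]
Let $K_{s,l}$ be its kernel.

\begin{lemma}\label{lemma:polar}
For $l=m_p-n$ one has $K_{s,l}=0$ if $s>l$, and
\[
   \sum_{s\geq0}\dim K_{s,l}=\frac1n\binom{m_p}{n-1}\binom{m_p-1}{n-1}.
\]
\end{lemma}

\begin{proof}
For $l<0$ both sides are zero, so let $l\geq0$. Together with
$\sum x_k\,\partial/\partial y_k$, the operator $T$ defines an action of
$\mathfrak{sl}_2$ on the finite dimensional space of forms of total degree
$s+l$ in $x$ and $y$. The subspace $S_s\otimes S_l$ is the weight space of
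weight $l-s$, and $T$ raises weights by two. So $T$ is injective for $s>l$ and
surjective for $s\leq l$. With $N_s=\dim S_s$ the sum equals
\[
   \sum_{s=0}^l(N_sN_l-N_{s-1}N_{l+1})
   =\binom{m_p}{n}\binom{m_p-1}{n-1}-\binom{m_p-1}{n}\binom{m_p}{n-1}.
\]
Now use $\binom{m_p}n=\frac{l+1}n\binom{m_p}{n-1}$ and
$\binom{m_p-1}n=\frac ln\binom{m_p-1}{n-1}$.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $X\subset\PP^n$, $n\geq3$, be a hypersurface of degree $d$ whose
singularities are ordinary points of multiplicities $m_p$, with maximum $m$.
Then the number $\alpha=h^{n-2,0}(\tX)$ of relations between the adjoint
conditions satisfies
\begin{equation}\label{eq:main}
   \alpha\,\binom{\lceil d/m\rceil+n-1}{n}
   \leq\frac1n\sum_p\binom{m_p}{n-1}\binom{m_p-1}{n-1}.
\end{equation}
In particular $\alpha=0$ for $m<n$, while for $m\geq n$
\[
   \alpha<\frac{m^n(m-2)^{n-2}}{(n-1)!}\,.
\]
\end{theorem}

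\begin{proof}
Let $V^s\subset V$ consist of those $u$ for which no $u_p$ has a term of degree
less than $s$ in $x$. Then $V^0=V$. If $u\in V^{j+1}$, all $u_p$ are zero, so
every value of $u$ lies in the kernel of every $\rho_p$. By corollary
\ref{corollary:injective} we get $V^{j+1}=0$.

For $u\in V^s$ let $L_p\in S_s\otimes S_{m_p-n}$ be the part of $u_p$ of degree
$s$ in $x$. We claim that $TL_p=0$. This is trivial for $s=0$. For $s\geq1$ let
$\partial$ be any partial derivative of order $s-1$ with respect to $x$. Then
$\partial u\in V^1$, and the linear part of $(\partial u)_p$ is $\partial L_p$.
Proposition \ref{proposition:derivative}, applied to $\partial u$, gives
\[
   \partial(TL_p)=T(\partial L_p)=0 .
\]
As $TL_p$ is homogeneous of degree $s-1$ in $x$, the claim follows.

Thus $u\mapsto(L_p)_p$ embeds $V^s/V^{s+1}$ in $\bigoplus_pK_{s,m_p-n}$. Adding
up dimensions and using lemma \ref{lemma:polar} we obtain \eqref{eq:main}.

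Only the points with $m_p\geq n$ contribute to the sum. For them
\[
   \binom{m_p}{n-1}\leq\frac{m_p(m_p-1)^{n-2}}{(n-1)!},\qquad
   \binom{m_p-1}{n-1}\leq\frac{(m_p-1)(m-2)^{n-2}}{(n-1)!}\,.
\]
So for $m\geq n$ the polar bound \eqref{eq:polar} shows that the right hand
side of \eqref{eq:main} is less than $d^n(m-2)^{n-2}/\bigl(n!\,(n-1)!\bigr)$.
The left hand side is at least $\alpha\,(d/m)^n/n!$.
\end{proof}

\section{Irregular surfaces}\label{section:irregular}

In this section $n=3$, so $W$ is the space of holomorphic $1$-forms. The curve
$E_p$ has genus $g_p=\binom{m_p-1}2$ and self-intersection $-m_p$.

\subsection{The number of singular points}

For $\omega\in W$ let $\theta\in H^{1,1}(\tX,\RR)$ be the class of
$i\,\omega\wedge\overline\omega$, and put
\[
   h(\omega)=\theta\cdot H,\qquad h_p(\omega)=\theta\cdot E_p .
\]
These are quadratic forms on the real vector space $W$. The form $h$ is
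positive definite, and $h_p$ is positive semidefinite with kernel $\ker\rho_p$.

\begin{lemma}\label{lemma:index}
For every $\omega\in W$
\[
   \sum_p m_p\,h_p(\omega)=d\,h(\omega)
   \qquad\text{and}\qquad
   \sum_p\frac{h_p(\omega)^2}{m_p}\leq\frac{h(\omega)^2}d\,.
\]
\end{lemma}

\begin{proof}
The normal bundle of the inclusion $\iota\colon\tX\to Y$ has class
$N=dH-\sum m_pE_p$. The Gysin image $\iota_*[\omega]$ lies in $H^3(Y,\CC)=0$,
so $N\cup[\omega]=\iota^*\iota_*[\omega]=0$. Hence $N\cdot\theta=0$, which is
the first formula. For the second we write
\[
   \theta=\frac{h(\omega)}d\,H-\sum_p\frac{h_p(\omega)}{m_p}\,E_p+\beta .
\]
The real $(1,1)$-class $\beta$ is orthogonal to $H$ and to all $E_p$, and
$\beta^2\leq0$ by the Hodge index theorem. The inequality now follows from
$\theta^2=0$.
\end{proof}

\begin{proposition}\label{proposition:average}
Let $U\subset W$ be a real subspace of real dimension $r>0$, and let $r_p$ be
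the real dimension of $\rho_p(U)$. Then
\[
   \sum_p\frac{r_p}{r_p+2}\,m_p^3\geq\frac r{r+2}\,d^3 .
\]
\end{proposition}

\begin{proof}
We omit the points with $r_p=0$. Let $M_p$ be the matrix of $h_p|_U$ in an
orthonormal basis for $h|_U$, and let $t_p=\tr M_p$. The first formula of lemma
\ref{lemma:index} gives $\sum m_pt_p=rd$. The mean value of $h_p^2$ on the unit
sphere of $U$ is
\[
   \frac{t_p^2+2\tr(M_p^2)}{r(r+2)}\,,
\]
and $\tr(M_p^2)\geq t_p^2/r_p$ because $M_p$ has rank $r_p$. So by averaging
the second formula we find
\[
   \sum_p\frac{r_p+2}{r_p}\cdot\frac{t_p^2}{m_p}\leq\frac{r(r+2)}d\,.
\]
The Cauchy--Schwarz inequality then yields
\[
   r^2d^2=\Bigl(\sum_p m_pt_p\Bigr)^2
   \leq\frac{r(r+2)}d\,\sum_p\frac{r_p}{r_p+2}\,m_p^3 .\qedhere
\]
\end{proof}

\begin{theorem}\label{theorem:lower}
A surface of degree $d$ in $\PP^3$ with only ordinary singular points and
irregularity $q>0$ satisfies
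\[
   \sum_{m_p\geq3}m_p^3\geq d^3
   \qquad\text{and}\qquad
   \sum_p\frac{g_p}{g_p+1}\,m_p^3\geq\frac q{q+1}\,d^3 .
\]
If its singularities are $\nu$ triple points and some nodes, then
$\nu\geq\frac2{27}\cdot\frac q{q+1}\,d^3$.
\end{theorem}

\begin{proof}
Take $U=W$, so that $r=2q$. For the first inequality use $r_p\leq2q$, with
$r_p=0$ at a node. For the second use $r_p\leq2g_p$. The last statement is a
special case of the second.
\end{proof}

\begin{corollary}\label{corollary:examples}
The two series of section \ref{section:examples} have $q=\binom{m-1}2$ and
$q=2$ respectively. The first series attains both inequalities of theorem
\ref{theorem:lower}, and the second series attains the second one.
\end{corollary}

\begin{proof}
Let $q_0$ be the stated value. We know that $q\geq q_0$. In the first series
$\sum m_p^3=d^3$ and $g_p=q_0$. In the second series
$\frac{27}2\nu=\frac23d^3$. So in both cases the left hand side of the second
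inequality equals $\frac{q_0}{q_0+1}d^3$, and $q\leq q_0$.
\end{proof}

\subsection{The Albanese variety}

\begin{proposition}\label{proposition:albanese}
Let $X$ be an irregular surface with only ordinary triple points and nodes.
Then $\Alb(\tX)$ is isogenous to $C^q$ for an elliptic curve $C$. If $C$ has no
complex multiplication, then $q\leq3$. If $q\geq2$, the image of the Albanese
map is a surface.
\end{proposition}

\begin{proof}
The cubic cone being clear, we assume $d\geq4$. By corollary
\ref{corollary:injective} the Albanese variety is a quotient of the product of
the elliptic curves $E_p$. So it is isogenous to a product of elliptic curves.

Let $C$ be one of the factors, and let $\omega$ be the pull-back of a nonzero
$1$-form $dz$ under a nonconstant map $\tX\to C$. Proposition
\ref{proposition:average} for $U=\CC\omega$ shows that $\rho_p(\omega)\neq0$
for at least $d^3/27$ triple points. For these points $E_p$ is isogenous to
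$C$. Two factors which are not isogenous would therefore require
$\nu\geq2d^3/27$, contrary to \eqref{eq:miyaoka}.

Hence there are maps $\varphi_1,\dots,\varphi_q\colon\tX\to C$ such that the
forms $\varphi_i^*dz$ are a basis of $W$. Let $U$ be their real span, so $r=q$.
If $C$ has no complex multiplication, then $\Hom(E_p,C)$ has rank at most one
for each triple point, and $r_p\leq1$. Proposition \ref{proposition:average}
and \eqref{eq:miyaoka} give
\[
   \frac q{q+2}\,d^3\leq9\nu<\frac23\,d^3,
\]
that is $q<4$.

Finally, if the Albanese image is a curve, it is smooth of genus $q$. For
$q\geq2$ all $E_p$ would be contracted, which contradicts corollary
\ref{corollary:injective}.
\end{proof}

\subsection{Summary}

For triple points we have proved the following.

\begin{theorem}\label{theorem:summary}
Let $X\subset\PP^3$ be a surface of degree $d$ with $\nu$ ordinary triple
points, any number of nodes and no other singularities.
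\begin{itemize}
\item[\rm 1)] One has $q\leq11$.
\item[\rm 2)] If $\nu<d^3/27$, then $q=0$. If $\nu<4d^3/81$, then $q\leq1$.
   The first threshold is sharp whenever $3$ divides $d$, and the second
   whenever $9$ divides $d$.
\item[\rm 3)] If $q\geq4$, then $\Alb(\tX)$ is isogenous to a power of an
   elliptic curve with complex multiplication.
\end{itemize}
\end{theorem}

In low degree one can say more. For surfaces with triple points only, the
second row of the table below lists the bounds for $\nu$ from \cite{eps}. The
third row results from inserting them in theorems \ref{theorem:triple} and
\ref{theorem:lower}.
\[
\begin{array}{c|cccccccc}
 d         & 5 &  6 &  7 &  8 &  9 & 10 & 11 &  12\\\hline
 \nu\leq{} & 5 & 10 & 17 & 29 & 42 & 60 & 81 & 107\\
 q\leq{}   & 1 &  1 &  1 &  2 &  3 &  3 &  4 &   5
\end{array}
\]
Section \ref{section:examples} contains a surface of degree nine with $36$
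triple points and $q=2$. So the smallest degree in which $q=2$ occurs for such
surfaces is eight or nine.

\section{Other singularities}

Singular points whose exceptional curves are all rational, such as rational
double points, can be admitted at the price of a larger value of $m$.

Let $X\subset\PP^3$ be a normal surface, each singular point of which is either
ordinary or has only rational exceptional curves. Choose an embedded resolution
$Y\to\PP^3$ which is an isomorphism outside the singular points and a single
blow-up over each ordinary one, such that the total transform of $X$ has simple
normal crossings. Let $m\geq3$ be an integer which bounds the multiplicities of
its components. One can choose $m$ to depend only on the analytic types of
singularities which occur.

\begin{proposition}
If $d>m$, then $q<\frac12m^3(m-2)$.
\end{proposition}

\begin{proof}
Let $D$ be the reduced exceptional divisor of $Y$ and $E=D\cap\tX$. The sheaf
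$\Omega^1_{\tX}(\log E)(-E)$ consists of the $1$-forms which restrict to zero
on each component of $E$. So the proof of lemma \ref{lemma:extend} applies for
$0<j<d/m$. On a rational component the restriction of a section of
$\Omega^1_{\tX}(jH)$ vanishes automatically. Therefore corollary
\ref{corollary:injective}, proposition \ref{proposition:derivative} and the
inequality \eqref{eq:main} hold with $p$ running over the ordinary points only.
So does the polar bound, and we conclude as in theorem \ref{theorem:main}.
\end{proof}

The argument does not cover all normal singularities. At the simple elliptic
point $z^2=x^4+y^4$ the coordinate $z$ vanishes to order two along the
exceptional curve, and \eqref{eq:closed} evaluated on that curve says nothing
about $\partial u/\partial z$. We leave open whether the irregularity of a
normal surface in $\PP^3$ is always bounded in terms of the types of its
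singularities.

\end{document}
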